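\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
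\newcommand{\p}{\mathfrak{p}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\ulim}{ulim}

\title[BCM test ideals without tight closure]{Big Cohen-Macaulay test ideals and multiplier ideals without tight closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F18, 14B05, 13A35}
\keywords{Multiplier ideals, Big Cohen-Macaulay algebras, Ultraproducts, Cartier operator}

\begin{document}

\begin{abstract}
Let $R$ be a normal local domain essentially of finite type over $\C$, with approximations $R_p$. Yamaguchi proved that the BCM test ideal of a pair $(\widehat R,\widehat\Delta)$ with respect to an ultraproduct of big Cohen-Macaulay $R_p^+$-algebras is the multiplier ideal. We give a short proof of this theorem that uses neither tight closure nor any comparison theorem for test ideals. A cyclic cover reduces the theorem to a formula for the contraction of a parameter ideal. This formula passes directly through ultraproducts, and in characteristic $p$ it follows from the Cartier operator and a Rees algebra.
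\end{abstract}

\maketitle

\section{Introduction}

An algebra $B$ over a Noetherian local ring $(R,\m)$ is called (balanced) big Cohen-Macaulay if each system of parameters of $R$ is $B$-regular. The basic example, due to Hochster and Huneke \cite{HH92}, is the absolute integral closure $R^+$ of an excellent local domain of positive characteristic. Ma and Schwede \cite{MS21} used such algebras to attach an ideal $\tau_B(R,\Delta)$, the BCM test ideal, to a pair $(R,\Delta)$. In positive characteristic it is the test ideal of tight closure theory.

In equal characteristic zero, the counterpart of the test ideal is the multiplier ideal. For a local domain $R$ essentially of finite type over $\C$, with approximations $R_p$, Schoutens \cite{Sch04} showed that the ultraproduct $\B(R)$ of the rings $R_p^+$ is big Cohen-Macaulay. Yamaguchi \cite[Theorem 6.4]{Yam} computed the BCM test ideals of this algebra and of others built in the same way. Our purpose is to give a simpler proof of his theorem, which reads as follows.

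\begin{thm}[Theorem \ref{main}]\label{intro main}
Consider a normal local domain $(R,\m)$ essentially of finite type over $\C$ and a $\Q$-Weil divisor $\Delta\ge0$ on $\Spec R$ with $K_R+\Delta$ $\Q$-Cartier. For almost all $p$, let $B_p$ be a big Cohen-Macaulay $R_p^+$-algebra, and put $B=\ulim_pB_p$; for example, $B=\B(R)$. Then
\[
\tau_{\widehat B}(\widehat R,\widehat\Delta)=\J(\widehat R,\widehat\Delta),
\]
where hats denote $\m$-adic completion and $\widehat\Delta$ is the pullback of $\Delta$ to $\Spec\widehat R$.
\end{thm}

The proof in \cite{Yam} compares both sides with the test ideals $\tau(R_p,\Delta_p)$, and the extension to adjoint ideals in \cite{TY} also goes through test ideals. On one side it needs Takagi's theorem \cite{Tak04} that multiplier ideals reduce to test ideals, together with the behavior of test ideals under localization and base change. On the other it needs the computation of BCM test ideals in characteristic $p$ in \cite{MS21}, which rests on Smith's theorem \cite{Smi94} on the tight closure of parameter ideals. Local cohomology classes are then moved between characteristics by means of the ultra-cohomology of a resolution.

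We use none of these results. A cyclic cover removes $\Delta$ and reduces Theorem \ref{intro main} to the following statement, in which only ideal membership has to be moved between characteristics.

\begin{thm}[Theorem \ref{parameter}]\label{intro parameter}
Let $(S,\n)$ be a normal local domain of dimension $d\ge1$ essentially of finite type over $\C$, and let $J=H^0(Y,\omega_Y)$ for a resolution $Y\to\Spec S$. Let $B$ be an ultraproduct of $S_p^+$-algebras $B_p$ with $H^d_{\n_p}(B_p)\ne0$. Then every system of parameters $\x$ of $S$ satisfies
\[
(\x)B\cap S=(\x)J:_SJ.
\]
\end{thm}

Both inclusions are proved in characteristic $p$. For $\subseteq$, we fix one element $c$ and one integral divisor on $Y$ in characteristic zero, and show that the Cartier operator $C$ satisfies $J_p=C(cJ_p)$. This identity forces every element of $J_p$ to be the image of $1$ under a linear map $B_p\to\widehat{J_p}$. For $\supseteq$, we apply the theorem of Hochster and Huneke to a Rees algebra. Apart from resolution of singularities, duality and standard facts on reduction modulo $p$, the only substantial inputs are that theorem and the Deligne-Illusie decomposition. Both already underlie the earlier proof.

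The individual ideas have precedents. Lemma \ref{surjectivity} is a one-step form of the surjectivity theorem of Hara \cite{Har98} and Mehta-Srinivas \cite{MeS97}. Proposition \ref{upper} combines Hochster's notion of solidity \cite{Hoc94} with the usual argument for the existence of test elements (cf.\ \cite{Smi97}). The Rees algebra argument in Proposition \ref{lower} is that of Ma \cite{Ma18} and Ma-Schwede \cite[Proposition 3.7]{MS21}; see \cite{Mur} and \cite{Schw26} for later versions. The trace formula in Lemma \ref{cover} is a case of \cite[Section 8]{BST15}. Finally, Epstein, McDonald, R.G.\ and Schwede \cite[Theorem C]{EMRS} showed that $(\x)J:_SJ$ reduces to the tight closure of $(\x)$, so Theorem \ref{intro parameter} is close to known results. Our contribution is the direct route to it and from it to Theorem \ref{intro main}. We prove all four of these auxiliary statements in full.

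Section 2 fixes notation and states the results that we quote. Section 3 contains the argument in positive characteristic. We deduce Theorem \ref{intro parameter} in Section 4 and Theorem \ref{intro main} in Section 5. Section 6 comments on the scope of the method.

\section{Preliminaries}

In this section, $(R,\m)$ denotes a normal local domain of dimension $d\ge1$, essentially of finite type over an algebraically closed field $k$. (Theorem \ref{intro main} is trivial for $d=0$.) Its fraction field is $K$, of transcendence degree $n$ over $k$. For an $R$-algebra $B$ and an ideal $I\subseteq R$, we write $IB\cap R$ for the contraction of $IB$.

\subsection{Canonical modules and multiplier ideals}
We regard $\omega_R$ as the module of forms in $\Omega^n_{K}=\Omega^n_{K/k}$ that are regular in codimension one. Then $E_R:=H^d_\m(\omega_R)$ is an injective hull of $R/\m$. For a system of parameters $\x=x_1,\dots,x_d$ and any $R$-module $M$, we have
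\begin{equation}\label{colimit}
H^d_\m(M)=H^d_\m(R)\otimes_RM=\varinjlim_s M/(x_1^s,\dots,x_d^s)M.
\end{equation}
The class of $z\in M/(\x)M$ is written $[z/\x]$. We use local and Grothendieck duality in the following two forms; for the second, see \cite[Section 2]{MS21}.
\begin{enumerate}[(D1)]
\item For finitely generated $M$, evaluation gives an isomorphism
\[
H^d_\m(M)\cong\Hom_R(\Hom_R(M,\omega_R),E_R).
\]
In particular, $\Hom_R(H^d_\m(R),E_R)=\widehat{\omega_R}$.
\item If $Y\to\Spec R$ is a resolution and $J=H^0(Y,\omega_Y)\subseteq\omega_R$, then the kernel of $H^d_\m(R)\to H^d_\m(\RG(Y,\sO_Y))$ consists of the classes $\eta$ with $\eta J=0$ in $E_R$.
\end{enumerate}
Since $R$ is normal, $J$ agrees with $\omega_R$ in codimension one.

\begin{setting}\label{pair}
Let $k=\C$. Choose $\theta\in\Omega^n_K$ whose divisor $K_R$ is effective, so that $\omega_R=R(K_R)\theta$. Let $\Delta\ge0$ be a $\Q$-Weil divisor with $r(K_R+\Delta)=\Div f$ for some $r\ge1$ and $f\in R$. Let $u\in R^+$ be an $r$-th root of $f$.
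\end{setting}

The multiplier ideal $\J(R,\Delta)$ is $H^0(W,\sO_W(K_W-\lfloor\rho^*(K_R+\Delta)\rfloor))$ for any log resolution $\rho:W\to\Spec R$ of the pair. Log resolutions remain log resolutions over $\widehat R$, so $\J(\widehat R,\widehat\Delta)=\J(R,\Delta)\widehat R$. Every prime divisor over $\Spec R$ appears on some log resolution. Hence, with $v$ running over the valuations of these divisors,
\begin{align}
\J(R,\Delta)\theta&=\{\beta\in\Omega^n_K\mid \ord_v(\beta)+1>v(f)/r\text{ for all }v\},\label{val1}\\
H^0(W,\omega_W)&=\{\beta\in\Omega^n_K\mid \ord_v(\beta)+1>0\text{ for all }v\}.\label{val2}
\end{align}

\subsection{Big Cohen-Macaulay algebras}
\begin{thm}[\cite{HH92}]\label{HH}
For an excellent local domain $T$ of characteristic $p>0$, each system of parameters of $T$ is a regular sequence on $T^+$.
\end{thm}

In Setting \ref{pair}, if $g\theta\in\omega_R$, then $(gu)^r=g^rf$ lies in $R$ because $\Delta\ge0$. Thus $g\theta\mapsto gu$ is an $R$-linear map $\omega_R\to R^+$.

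\begin{defn}[{\cite[Section 6]{MS21}}]\label{BCM def}
Let $B$ be a big Cohen-Macaulay $R^+$-algebra, and let $\psi:E_R\to H^d_\m(B)$ be induced by $g\theta\mapsto gu$. The \emph{BCM test ideal} is
\[
\tau_{\widehat B}(\widehat R,\widehat\Delta):=\Ann_{\widehat R}\Ker\psi.
\]
\end{defn}

The definition is usually phrased with $\widehat R$ and $\widehat B$ in place of $R$ and $B$. By \eqref{colimit}, this gives the same map $\psi$. A different choice of $r$, $f$ and $u$ multiplies $u$ by a unit of $R^+$, so it does not change $\Ker\psi$.

\subsection{The Cartier operator}
Let $Y$ be a smooth $n$-dimensional variety over $k$, where $\operatorname{char}k=p>0$, and let $F$ be its Frobenius morphism. The Cartier operator $C$ on rational $n$-forms is additive, kills exact forms, preserves $\omega_Y$, and satisfies $C(a^p\sigma)=aC(\sigma)$. In \'etale coordinates $t_1,\dots,t_n$, with $dt=dt_1\wedge\dots\wedge dt_n$ and $\alpha\in\{0,\dots,2p-2\}^n$, we have
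\begin{equation}\label{cartier}
C(t^\alpha dt)=\begin{cases}dt&\text{if }\alpha=(p-1,\dots,p-1),\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}[{\cite[Section 4.2]{DI87}}]\label{DI}
Let $D$ be a simple normal crossing divisor on $Y$. Then $C$ induces an isomorphism $\sH^n(F_*\Omega_Y^\bullet(\log D))\cong\omega_Y(D)$. If $p>n$ and $(Y,D)$ lifts to $W_2(k)$, then $F_*\Omega_Y^\bullet(\log D)$ is isomorphic, in the derived category of $\sO_Y$-modules, to the direct sum of its shifted cohomology sheaves.
\end{thm}

\subsection{Ultraproducts}\label{ultra}
Our references are \cite[Section 4]{Sch03} and \cite{Sch04}. Fix a non-principal ultrafilter on the set of primes and an isomorphism $\C\cong\ulim_p\overline{\F}_p$. ``Almost all $p$'' refers to this ultrafilter.

Let $k=\C$ and write $R=A_\p$ with $A$ of finite type. The ring $A$, the prime $\p$ and any finite amount of further data are defined over a finitely generated subring $\Lambda\subseteq\C$. For almost all $p$ there are homomorphisms $\gamma_p:\Lambda\to\overline{\F}_p$ such that $a=\ulim_p\gamma_p(a)$ for all $a\in\Lambda$. Base change along $\gamma_p$, followed by localization at the reduction of $\p$, gives the \emph{approximations} $R_p$, $z_p$, $M_p$ of $R$, of an element $z$, and of a finitely generated module $M$. Any two choices agree for almost all $p$.

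A nonzero element of $\Lambda$ has nonzero image under almost all $\gamma_p$, so we are free to invert it. Thus every property that spreads out over a dense open subset of $\Spec\Lambda$ holds for almost all $p$. In particular, almost all $R_p$ are normal local domains of dimension $d$, and systems of parameters are approximated by systems of parameters.

The map $R\to R_\infty:=\ulim_pR_p$ is faithfully flat, and $\ulim_pM_p=M\otimes_RR_\infty$. Testing on generators of $M$, we get, for an ideal $I\subseteq R$ and $z\in R$,
\begin{equation}\label{transfer}
zM\subseteq IM\iff z_pM_p\subseteq I_pM_p\text{ for almost all }p.
\end{equation}
The ring $\B(R)=\ulim_pR_p^+$ is an absolutely integrally closed domain containing $R$, and we identify $R^+$ with the integral closure of $R$ in it. In this way an ultraproduct of big Cohen-Macaulay $R_p^+$-algebras is a big Cohen-Macaulay $R^+$-algebra.

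\section{Parameter ideals in positive characteristic}

We work with the following data, which we will construct over $\C$ and then reduce modulo $p$.

\begin{setting}\label{data}
Let $X=\Spec A$ be a normal $n$-dimensional variety over an algebraically closed field $k$, and let $(S,\n)$ be a localization $A_\p$ of dimension $d\ge1$. We are given:
\begin{enumerate}[(i)]
\item $0\ne c\in A$, and $t_1,\dots,t_n\in A$ that are \'etale coordinates on $\Spec A_c$;
\item a projective birational morphism $Y\to X$, an isomorphism over $\Spec A_c$, such that $Y$ is smooth and $D:=(\Div_Yc)_{\mathrm{red}}$ has simple normal crossings;
\item a divisor $G\ge D+\Div_Yc$ with support $D$ such that
\[
H^j(Y,\Omega^i_Y(\log D)(-G))=0\quad\text{for all $i$ and all $j>0$}.
\]
\end{enumerate}
If $\operatorname{char}k=p>0$, we also require:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item $p>n$, $G\le pD$, and $(Y,D)$ lifts to $W_2(k)$.
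\end{enumerate}
Put $J:=H^0(Y,\omega_Y)_\p\subseteq\omega_S$. Note that $J_c=(\omega_S)_c=S_c\,dt$.
\end{setting}

For the rest of this section, we assume Setting \ref{data} with $\operatorname{char}k=p>0$. Then $C(J)\subseteq J$.

\begin{lem}[cf.\ \cite{Har98}, \cite{MeS97}]\label{surjectivity}
We have $J=C(cJ)$.
\end{lem}

\begin{proof}
Consider the complexes
\[
\sL:=F_*\bigl(\Omega_Y^\bullet(\log D)(-pD)\bigr)\subseteq\sK:=F_*\bigl(\Omega_Y^\bullet(\log D)(-G)\bigr).
\]
This inclusion is a quasi-isomorphism, as in \cite[Lemma 3.3]{Har98}. Indeed, \'etale coordinates and the K\"unneth formula reduce us to the affine line with $G=\Div(y^g)$ and $1\le g\le p$. There the quotient complex is the direct sum of the maps $y^j\mapsto jy^j\,dy/y$ for $g\le j<p$, which are bijective.

We have $\sL=F_*\Omega_Y^\bullet(\log D)\otimes\sO_Y(-D)$. So Theorem \ref{DI} shows that $C$ identifies $\sH^n(\sK)$ with $\omega_Y$, and that $\sK$ splits into its cohomology sheaves. Now $C:H^0(Y,\sK^n)\to H^0(Y,\omega_Y)$ factors as
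\[
H^0(Y,\sK^n)\longrightarrow\mathbb H^n(Y,\sK)\longrightarrow H^0(Y,\sH^n(\sK)).
\]
The first map is surjective because the terms of $\sK$ have no higher cohomology, by (iii). The second is surjective because $\sK$ splits. Finally,
\[
H^0(Y,\sK^n)=H^0(Y,\omega_Y(D-G))\subseteq cH^0(Y,\omega_Y),
\]
since $G-D\ge\Div_Yc$. Localizing at $\p$ gives the lemma.
\end{proof}

\begin{prop}\label{upper}
Let $B$ be an $S$-algebra with $H^d_\n(B)\ne0$. Then $IB\cap S\subseteq IJ:_SJ$ for every ideal $I\subseteq S$.
\end{prop}

\begin{proof}
Consider the $\widehat S$-module
\[
N:=\{\lambda(1)\mid\lambda\in\Hom_S(B,\widehat J\,)\}\subseteq\widehat J.
\]
It suffices to show that $J\subseteq N$. For then, given $z\in IB\cap S$ and $\sigma=\lambda(1)\in J$, we get $z\sigma=\lambda(z)\in I\widehat J\cap J=IJ$.

\emph{The module $N$ is nonzero.} By \eqref{colimit}, (D1) and adjunction,
\[
\Hom_S(B,\widehat{\omega_S})=\Hom_S(H^d_\n(B),E_S)\ne0.
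\]
Choose $\lambda:B\to\widehat{\omega_S}$ and $b\in B$ with $\lambda(b)\ne0$, and choose $l$ with $c^l\omega_S\subseteq J$. The map $y\mapsto c^l\lambda(by)$ takes values in $\widehat J$. It is nonzero at $1$, since $c$ is a nonzerodivisor on $\widehat{\omega_S}$.

\emph{The module $N$ is stable under $C$.} The rule $C(a^p\sigma)=aC(\sigma)$ shows that $C$ is $\n$-adically continuous. Hence $C$ extends to $\widehat J$, and then to $\widehat J_c$, with the same rule. If $\lambda:B\to\widehat J$ is $S$-linear, then so is $y\mapsto C(\lambda(y^p))$, and this map sends $1$ to $C(\lambda(1))$.

\emph{We have $N_c=\widehat J_c$.} Write $N_c=\bb\,dt$ for a nonzero ideal $\bb$ of $\widehat S_c$. The monomials $t^\alpha$ with $\alpha\in\{0,\dots,p-1\}^n$ generate $S_c$ over its subring of $p$-th powers. The same holds for $\widehat S_c$, because $F_*\widehat S=\widehat S\otimes_SF_*S$. So any $a\in\bb$ can be written as $\sum_\alpha a_\alpha^pt^\alpha$, and \eqref{cartier} gives
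\[
a_\alpha\,dt=C\bigl(t^{(p-1,\dots,p-1)-\alpha}a\,dt\bigr)\in N_c.
\]
Thus every $a_\alpha$ lies in $\bb$, and so $\bb=\bb^2$. Since $S$ is excellent and normal, $\widehat S_c$ is a Noetherian domain. Therefore $\bb$ is the unit ideal.

Now let $m\ge0$ be the least integer with $c^mJ\subseteq N$. If $m\ge1$, then Lemma \ref{surjectivity} yields
\[
c^{m-1}J=C(c^{p(m-1)+1}J)\subseteq C(c^mJ)\subseteq C(N)\subseteq N,
\]
a contradiction. Hence $m=0$.
\end{proof}

\begin{prop}[cf.\ {\cite[Proposition 3.7]{MS21}}]\label{lower}
If $\x$ is a system of parameters of $S$, then $(\x)J:_SJ\subseteq(\x)S^+$.
\end{prop}

\begin{proof}
Write $Y_S:=Y\times_X\Spec S=\Proj T$, where $T=\bigoplus_{i\ge0}\ba^i$ is the Rees algebra of a nonzero ideal $\ba\subseteq S$. Let $\M=\n+T_{>0}$. The degree zero part of the \v Cech complex on generators of $T_{>0}$ gives a triangle $\RG_{T_{>0}}(T)_0\to S\to\RG(Y_S,\sO_{Y_S})$. Applying $\RG_\n$, we obtain the Sancho de Salas sequence
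\[
H^d_\M(T)_0\longrightarrow H^d_\n(S)\longrightarrow H^d_\n(\RG(Y_S,\sO_{Y_S})),
\]
whose first map is induced by $T\to T/T_{>0}=S$.

Suppose that $zJ\subseteq(\x)J$, and put $\eta=[z/\x]\in H^d_\n(S)$. Then $\eta J=0$ in $E_S$, so $\eta$ comes from $H^d_\M(T)$ by (D2). By lying over, $T_\M\to S$ extends to a homomorphism $(T_\M)^+\to S^+$. Hence $H^d_\M(T)\to H^d_\n(S^+)$ factors through $H^d_\M((T_\M)^+)$. This module vanishes by Theorem \ref{HH}, because $\dim T_\M=d+1$. Thus $[z/\x]=0$ in $H^d_\n(S^+)$. As $\x$ is a regular sequence on $S^+$, this means that $z\in(\x)S^+$.
\end{proof}

\section{Parameter ideals and ultraproducts}

In this section, $(S,\n)$ is a normal local domain of dimension $d\ge1$ essentially of finite type over $\C$, and $J$ is the module of regular top forms on a resolution of $\Spec S$. By \eqref{val2}, $J$ does not depend on the resolution.

\begin{lem}\label{spread}
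There are data as in Setting \ref{data} for $S$. For almost all $p$, their reductions are data as in Setting \ref{data} for $S_p$, and the associated submodule of $\omega_{S_p}$ is the approximation $J_p$ of $J$.
\end{lem}

\begin{proof}
Write $S=A_\p$ with $A$ a normal domain of finite type. Take a transcendence basis $t_1,\dots,t_n$ in $A$, and then $c$ as in (i). By Hironaka's theorem, (ii) is achieved by blowing up an ideal $\ba$ with $V(\ba)\subseteq V(c)$. Write $c\ba\sO_Y=\sO_Y(-H)$. Then $-H$ is ample, $H$ has support $D$, and $H\ge\Div_Yc\ge D$. By Serre vanishing, $G=mH$ satisfies (iii) for $m\gg0$.

Spread these data out over a ring $\Lambda$ as in Subsection \ref{ultra}. After inverting an element, we may assume that $\Lambda$ is smooth over $\Z$, that $Y_\Lambda$ is smooth over $\Lambda$, that $D_\Lambda$ has relative simple normal crossings, and that (i) and (ii) hold on all geometric fibers. By generic freeness, we may also assume that all cohomology modules of $\omega_{Y_\Lambda/\Lambda}$ and of the sheaves $\Omega^i_{Y_\Lambda/\Lambda}(\log D_\Lambda)(-G_\Lambda)$ are free over $\Lambda$. Their formation then commutes with base change, which gives (iii) and the assertion about $J_p$.

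The inequalities in (iv) hold for large $p$, since $n$ and $G$ are fixed. By smoothness, $\gamma_p$ lifts to a homomorphism $\Lambda\to W_2(\overline{\F}_p)$, and base change along it lifts $(Y_p,D_p)$.
\end{proof}

\begin{thm}\label{parameter}
For almost all $p$, let $B_p$ be an $S_p^+$-algebra with $H^d_{\n_p}(B_p)\ne0$, and put $B=\ulim_pB_p$. Then $(\x)B\cap S=(\x)J:_SJ$ for every system of parameters $\x$ of $S$.
\end{thm}

\begin{proof}
By Lemma \ref{spread} and Propositions \ref{upper} and \ref{lower}, we have
\[
(\x_p)B_p\cap S_p=(\x_p)J_p:_{S_p}J_p
\]
for almost all $p$. Let $z\in S$. By the definition of an ultraproduct, $z\in(\x)B$ if and only if $z_p$ lies in the left side for almost all $p$. By \eqref{transfer}, $zJ\subseteq(\x)J$ if and only if $z_p$ lies in the right side for almost all $p$.
\end{proof}

\section{BCM test ideals via cyclic covers}

Throughout this section we assume Setting \ref{pair}, with $r$ chosen as small as possible. This is harmless by the remarks after Definition \ref{BCM def}. Let $S$ be the normalization of $R$ in the cyclic extension $L=K(u)$, and let $J\subseteq\omega_S$ be the module of regular top forms on a resolution of $\Spec S$. The field trace gives a map $\Tr:\Omega^n_L=L\theta\to K\theta$, which identifies $\omega_S$ with $\Hom_R(S,\omega_R)$.

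\begin{lem}\label{cover}
The ring $S$ is local, and $\Tr(uJ)=\J(R,\Delta)\theta$.
\end{lem}

\begin{proof}
Each element of $S$ is a sum of eigenvectors $gu^i\in S$ for the Galois group, with $g\in K$ and $0\le i<r$. If $i=0$, then $g\in R$. If $i>0$, then $(gu^i)^r=g^rf^i\in R$ is not a unit, since otherwise $i(K_R+\Delta)=\Div(g^{-1})$ would be principal. Hence $S=R+\sqrt{\m S}$, and $S$ is local.

The divisorial valuations $w$ over $\Spec S$ are exactly the extensions to $L$ of the divisorial valuations $v$ over $\Spec R$. If $w$ extends $v$ with ramification index $e$, then the Hurwitz formula gives
\[
\ord_w(u^{-1}\beta)+1=e\bigl(\ord_v(\beta)+1-v(f)/r\bigr)\quad\text{for }0\ne\beta\in\Omega^n_K.
\]
Comparing \eqref{val1} for $R$ with \eqref{val2} for $S$, we find that $\J(R,\Delta)\theta=uJ\cap\Omega^n_K$. The Galois group preserves $J$ and multiplies $u$ by roots of unity, so it preserves $uJ$. Therefore $\Tr(uJ)$ is the invariant part of $uJ$, which is $uJ\cap\Omega^n_K$.
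\end{proof}

\begin{thm}\label{main}
For almost all $p$, let $B_p$ be a big Cohen-Macaulay $R_p^+$-algebra, and put $B=\ulim_pB_p$. Then $\tau_{\widehat B}(\widehat R,\widehat\Delta)=\J(\widehat R,\widehat\Delta)$.
\end{thm}

\begin{proof}
Let $\n$ be the maximal ideal of $S$. The extension $R\subseteq S$ is finite, and $\m S$ contains a power of $\n$. Both facts spread out, so $R_p\subseteq S_p$ is a finite extension of local domains for almost all $p$. Choose $R_p$-embeddings $S_p\subseteq R_p^+$. Then $B_p$ is an $S_p^+$-algebra with $H^d_{\n_p}(B_p)=H^d_{\m_p}(B_p)\ne0$, so Theorem \ref{parameter} applies to $S$ and $B$. The induced map $S\to\B(R)$ sends $u$ to an $r$-th root of $f$, and we use this root to define $\psi$.

We claim that the following conditions on $\eta\in H^d_\m(S)$ are equivalent:
\begin{enumerate}[(a)]
\item $\eta$ maps to zero in $H^d_\m(B)$;
\item $\eta\sigma=0$ in $H^d_\m(J)$ for all $\sigma\in J$;
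\item $\Tr(\eta\sigma)=0$ in $E_R$ for all $\sigma\in J$.
\end{enumerate}
By \eqref{colimit}, condition (a) says that $\eta=[z/\x]$ for some system of parameters $\x$ and some $z\in(\x)B\cap S$. Since $J$ is finitely generated, (b) says the same with $z\in(\x)J:_SJ$. So (a) and (b) are equivalent by Theorem \ref{parameter}. Next, $J$ agrees with $\omega_S$ in codimension one, so $\Hom_R(J,\omega_R)=\Hom_S(J,\omega_S)=S$. In other words, every $R$-linear map $J\to\omega_R$ has the form $\sigma\mapsto\Tr(s\sigma)$ with $s\in S$. Thus (b) and (c) are equivalent by (D1) for $M=J$.

The map $\psi$ is the composite $E_R\xrightarrow{\mu}H^d_\m(S)\to H^d_\m(B)$, where $\mu$ is induced by $g\theta\mapsto gu$. For $\sigma\in J$, write $\Tr(u\sigma)=a_\sigma\theta$. The composite
\[
\omega_R\xrightarrow{\ g\theta\mapsto gu\ }S\xrightarrow{\ \cdot\sigma\ }J\xrightarrow{\ \Tr\ }\omega_R
\]
is multiplication by $a_\sigma$. Hence $\Tr(\mu(\xi)\sigma)=a_\sigma\xi$ for all $\xi\in E_R$. By Lemma \ref{cover}, the elements $a_\sigma$ are exactly the elements of $\J(R,\Delta)$. Applying the claim to $\eta=\mu(\xi)$, we obtain
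\[
\Ker\psi=\Ann_{E_R}\J(R,\Delta).
\]
By Matlis duality, $\Ann_{\widehat R}\Ker\psi=\J(R,\Delta)\widehat R=\J(\widehat R,\widehat\Delta)$.
\end{proof}

\section{Further remarks}

\begin{rem}
The Cohen-Macaulay property of $B_p$ entered only through the condition $H^d_{\m_p}(B_p)\ne0$. So the equality $\Ker\psi=\Ann_{E_R}\J(R,\Delta)$ holds for an ultraproduct of any $R_p^+$-algebras with nonzero top local cohomology.
\end{rem}

\begin{rem}
The proof of Proposition \ref{upper} uses the Frobenius map of $B_p$. It therefore does not address arbitrary big Cohen-Macaulay algebras in characteristic zero, which are the subject of \cite[Conjecture 3.9]{MS21} and \cite[Section 9]{Yam}.
\end{rem}

\end{document}
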